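\documentclass{llncs}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}

\newcommand\occ{\ensuremath{\mathsf{occ}}}
\newcommand\spl{\ensuremath{\mathit{split}}}

\title{Compressed Indexing with a Single Split}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}

\maketitle

\begin{abstract}
A \textit{compressed index} for a string $S$ of length $n$ takes space close to
the compressed size of $S$ and lists the $\occ$ occurrences of any pattern of
length $m$. For constant alphabets, Christiansen and Ettienne achieved
$O(m+\occ(\lg\lg n+\lg^\epsilon z))$ query time in $O(z\lg(n/z))$ space, where
$z$ counts the LZ77 phrases of $S$. Their proof and its successors build a
hierarchy of locally consistent parsings and try logarithmically many ways to
split the pattern.

We give a short proof that needs no such hierarchy. The pattern is split once,
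at a minimizer or at the end of a periodic stretch. A query then makes two
searches in ordinary compacted tries and one range query. One further lemma
gives the same worst-case bounds for polynomial integer alphabets.
\end{abstract}

\section{Introduction}

Genome collections and version histories are often far longer than their LZ77
parses, and one would like to search them without storing them in full. This is
the \textit{compressed indexing problem}. We preprocess a string $S$ of length
$n$ into a small data structure which, given a pattern $P$ of length $m$, lists
the $\occ$ positions where $P$ occurs in $S$.

Most solutions go back to K\"arkk\"ainen and Ukkonen~\cite{KU}. They sample some
positions of $S$, split $P$ in two, and use a 2D-range query to find the samples
with the first part on their left and the second part on their right. Trying all
splits is what makes this slow. Christiansen and Ettienne~\cite{CE} reduced
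their number to $O(\lg m)$ using a locally consistent grammar. The journal
version~\cite{CEKNP} corrects and completes that argument, and replaces the size
$z$ of the LZ77 parse by the attractor size $\gamma$. Kociumaka, Navarro and
Olivares~\cite{KNO} went on to the substring complexity $\delta$, and
Kosolobov~\cite{Kos} gave an index that can be built in compressed space.
Table~\ref{table} lists the bounds.

\begin{table}
\centering
\caption{Some compressed indexes. Here $t=\lg\lg n+\lg^\epsilon z$, the alphabet
has size $\sigma$, and $\delta\le\gamma\le z$. Only the time marked \dag\ is an
expectation.}
\label{table}
\begin{tabular}{l|l|l|l}
Index & Space & Query time & $\sigma$\\ \hline
Gagie et al.~\cite{GGKNP} & $O(z\lg(n/z))$ & $O(m\lg m+\occ\lg\lg n)$ & $O(1)$\\
\cite[Thm.~1]{CE} & $O(z\lg(n/z))$ & $O(m+\occ\cdot t)$ & $O(1)$\\
\cite[Thm.~2(1)]{CE} & $O(z(\lg(n/z)+\lg\lg z))$ & $O(m+\occ\cdot t)$ & $n^{O(1)}$\\
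\cite[Thm.~2(2)]{CE} & $O(z\lg(n/z))$ & $O(m+\occ\cdot t)^\dag$ & $n^{O(1)}$\\
\cite[Thm.~2(3)]{CE} & $O(z\lg(n/z))$ & $O(m+\lg^\epsilon z+\occ\cdot t)$ & $n^{O(1)}$\\
\cite{CEKNP} & $O(\gamma\lg(n/\gamma))$ & $O(m+(\occ+1)\lg^\epsilon n)$ & $n^{O(1)}$\\
\cite{KNO,Kos} & $O(\delta\lg(n/\delta))$ & $O(m+(\occ+1)\lg^\epsilon n)$ & $n^{O(1)}$\\
\textbf{Theorem~\ref{thm:general}} & $O(z\lg(n/z))$ & $O(m+\occ\cdot t)$ & $n^{O(1)}$
\end{tabular}
\end{table}

\subsection{Our Results}

Our aim is a simpler proof of the main theorem of~\cite{CE}.

\begin{theorem}[Christiansen and Ettienne]\label{thm:main}
Fix $\epsilon>0$. Every string of length $n$ over a constant-sized alphabet
whose LZ77 parse has $z$ phrases has an index of $O(z\lg(n/z))$ words that
reports the occurrences of any pattern in $O(m+\occ(\lg\lg n+\lg^\epsilon z))$
worst-case time.
\end{theorem}

\noindent For larger alphabets, \cite[Theorem~2]{CE} offers the three trade-offs
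in Table~\ref{table}. We prove one statement that implies all three, and which
we have not seen elsewhere.

\begin{theorem}\label{thm:general}
Theorem~\ref{thm:main} also holds for integer alphabets of size $n^{O(1)}$.
\end{theorem}

Queries are deterministic and always correct. Preprocessing takes expected
polynomial time. We do not attempt to match the construction bounds, or the
space bounds in $\gamma$ and $\delta$, of~\cite{CEKNP,KNO,Kos}.

\subsection{Technical Overview}

The indexes of~\cite{CE,CEKNP,KNO,Kos} parse $S$ in rounds, each round working
on the output of the previous one. One must show by induction that equal
substrings are parsed almost alike, bound the size of the hierarchy, and
identify $O(\lg m)$ splits that catch every occurrence. Each split can then be
given only $o(m)$ time, which calls for z-fast tries and a way to rule out their
false positives.

We avoid these steps by treating each range $L/4<m\le L$ of pattern lengths on
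its own. For such patterns it suffices to search $O(z)$ \textit{zones} of length
$2L$ around the phrase borders. A two-case rule assigns one split to every
pattern, and the splits land on only $O(1)$ \textit{anchors} per zone on
average. With one split per query we can afford $O(m)$ time for each step,
including decompressing a whole zone to check a trie search.

The ingredients have a history. Minimizers were introduced
in~\cite{SWA,Roberts}. They and related anchors have been used to index
uncompressed text for patterns above a given length~\cite{GR,LP,ALP}. The
closest to our structure for a single $L$ is the index of Loukides and
Pissis~\cite{LP}, which searches in both directions from one anchor; Ayad et
al.~\cite{ALP} give a worst-case variant. Sampling by a random order, with
periodic stretches treated separately, comes from Kociumaka et al.~\cite{KRRW}
and from the synchronizing sets of Kempa and Kociumaka~\cite{KK19}, who also
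restricted such sets to the surroundings of LZ77 borders~\cite{KK20}. Our zones
form a variant of block graphs and block trees~\cite{GGP,BlockTrees}. What we
add is the observation that elementary forms of these ideas replace the grammar
altogether, and Lemma~\ref{lem:meet}, which is needed only for
Theorem~\ref{thm:general}.

\section{Preliminaries}

We work on a word RAM with $\Theta(\lg n)$-bit words and count space in words.
Symbols are integers of size $n^{O(1)}$. In asymptotic bounds $\lg x$ means
$\max(1,\log_2x)$. We may assume $\epsilon\le1/2$ and $1\le m\le n$.

A \textit{fragment} $W[i,j]$ is a substring of $W$ together with its location.
Its \textit{offset} in $W$ is $i-1$. A string $W$ has \textit{period} $p\ge1$ if
$W[i]=W[i+p]$ whenever both sides are defined. The shortest period can be
computed in linear time~\cite{KMP}. By the theorem of Fine and Wilf~\cite{FW}, a
string of length at least $p+q$ with periods $p$ and $q$ has period $\gcd(p,q)$.

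We use three textbook static structures, each with linear space and worst-case
query bounds: dictionaries with $O(1)$ lookup time~\cite{FKS}, range maximum
queries in $O(1)$ time~\cite{BF}, and predecessor search in $O(\lg\lg n)$
time~\cite{Willard}. We also use Karp--Rabin fingerprints~\cite{KR}. For any
length $\ell$ there is a fingerprint function with $O(\lg n)$-bit description
and values that is injective on the length-$\ell$ substrings of $S$, and it can
be evaluated on all length-$\ell$ fragments of $P$ in $O(m)$ total time. Like
\cite{CE}, we rely on the following result on range reporting.

\begin{lemma}[Chan et al.~\cite{CLP}]\label{lem:range}
A set of $K$ points on a $K\times K$ grid can be stored in $O(K)$ space so that
the $r$ points in an axis-parallel query rectangle are reported in
$O((1+r)\lg^\epsilon K)$ time.
\end{lemma}

The \textit{LZ77 parse}~\cite{LZ} cuts $S$ into phrases $S[u_j,b_j]$, for
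$j=1,\dots,z$. The possibly empty string $S[u_j,b_j-1]$ is a copy of a
\textit{source} fragment that starts before $u_j$. The positions $b_j$ are the
\textit{borders}. An occurrence is \textit{primary} if it contains a border. The
next lemma is well known (see~\cite{KU,GGKNP}), and we include its proof.

\begin{lemma}\label{lem:secondary}
Every nonempty substring of $S$ has a primary occurrence. With $O(z)$ space, all
occurrences of $P$ can be obtained from the primary ones in $O(\occ\lg\lg n)$
time.
\end{lemma}

\begin{proof}
An occurrence that is not primary lies in exactly one fragment $S[u_j,b_j-1]$.
Let its parent be the corresponding earlier occurrence in the source. This makes
the occurrences a forest whose roots are the primary ones. The children of an
occurrence correspond to the sources that contain it.

To traverse the forest, sort the sources by starting position. For an occurrence
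$S[i,j]$, a predecessor search gives the range of sources that start at or
before $i$. A range maximum query finds the one among them that ends last. If it
ends before $j$ we stop. Otherwise we report it and recurse on both sides of it.
This costs $O(\lg\lg n)$ plus $O(1)$ per child. \qed
\end{proof}

\section{Zones and Anchors}

\subsection{Zones}

A \textit{scale} is a number $L\in\{1,4,16,\dots\}$ with $L<4n$. A pattern has
scale $L$ if $L/4<m\le L$. An \textit{$L$-zone} is a fragment
\[
  S[\,jL+1,\ \min\{(j+2)L,\,n\}\,],\qquad 0\le j<n/L,
\]
that contains a border. Let $k_L\ge1$ be the number of $L$-zones. Each position
lies in at most two $L$-zones. A primary occurrence of length at most $L$ lies
\textit{at an offset less than $L$ in exactly one $L$-zone}. In particular,
every substring of $S$ of length at most $L$ occurs in an $L$-zone.

\begin{lemma}\label{lem:zones}
We have $k_L\le2z$ and $\sum_Lk_L=O(z\lg(n/z))$. The zones of all scales can be
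stored in $O(z\lg(n/z))$ space so that any $L$-zone can be extracted in $O(L)$
time.
\end{lemma}

\begin{proof}
Each border lies in at most two $L$-zones, so $k_L\le2z$, and the scales
$L\le n/z$ contribute $O(z\lg(n/z))$. Since $k_L\le\lceil n/L\rceil\le5n/L$, the
larger scales contribute $O(z)$.

Store the $1$-zones explicitly. Cut each zone of scale $4\ell$ into at most
eight blocks of length $\ell$ (the last may be shorter), and store for each
block a pointer to an occurrence of it in an $\ell$-zone.

To extract an $L$-zone, we express it as a concatenation of $f_\ell$ fragments
of $\ell$-zones for $\ell=L,L/4,\dots,1$, starting with $f_L=1$. To pass from
$4\ell$ to $\ell$, cut the current fragments at block boundaries and follow the
pointers. A fragment of length $x$ meets at most $2+x/\ell$ blocks, and the
lengths sum to at most $2L$. Thus $f_\ell\le2f_{4\ell}+2L/\ell$, which gives
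$f_\ell\le4L/\ell$ by induction. The total time is
$O(L+\sum_\ell f_\ell)=O(L)$. \qed
\end{proof}

\subsection{Anchor Construction}\label{sec:anchors}

Fix a scale $L\ge16$ and put $\tau=L/16$. Patterns of this scale are longer than
$4\tau$, and zones have length at most $32\tau$. Call a string \textit{periodic}
if it has length at least $3\tau$ and a period of at most $\tau$. A \textit{run}
of a string is an inclusion-maximal periodic fragment of it.

\begin{lemma}\label{lem:runs}
Let $|W|\le32\tau$. Every periodic fragment of $W$ lies in exactly one run and
has the same shortest period as that run. There are at most $32$ runs, and they
can be found in $O(\tau)$ time.
\end{lemma}

\begin{proof}
Suppose two fragments with periods $p,q\le\tau$ share at least $2\tau$
positions. Their overlap has period $g=\gcd(p,q)$ by Fine and Wilf. Each of the
two fragments repeats a piece of the overlap whose length is a multiple of $g$,
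so their union has period $g$ too. Hence distinct runs share fewer than $2\tau$
positions, and a fragment of length at least $2\tau$ inside a run has the same
shortest period as the run.

Each run contains one of the at most $32$ fragments $W[j\tau+1,(j+2)\tau]$, and
no two runs contain the same one. To find the runs, compute the shortest period
of each such fragment. If it is at most $\tau$, extend the fragment in both
directions while that period persists, and keep the result if it has length at
least $3\tau$. \qed
\end{proof}

A \textit{gram} is a string of length $3\tau$. Rank the distinct grams of $S$ in
uniformly random order. For a substring $P$ of $S$ of scale $L$, define
$\spl(P)$ as follows.

\begin{enumerate}
\item If $P$ has a run but is not periodic, let $P[a,b]$ be its leftmost run.
      Set $\spl(P)=a-1$ if $a>1$, and $\spl(P)=b$ otherwise.
\item If $P$ is periodic or has no run, consider its grams at offsets
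      $0,\dots,\tau$. Let $\spl(P)$ be the first of these offsets at which the
      least rank is attained.
\end{enumerate}

A periodic pattern may occur many times in one run, and we anchor only its
earliest occurrences there. Let $P$ be periodic with shortest period $p$. An
occurrence of $P$ in a zone lies in a unique run $R$ of that zone, and $R$ has
period $p$. Call the occurrence \textit{leading} if its offset in $R$ is less
than $p$. Shifting an occurrence by $\pm p$ inside $R$ gives another occurrence.
So shifting the leading occurrences by $0,p,2p,\dots$ inside their runs produces
every occurrence in the zone exactly once. If $P$ is not periodic, all its
occurrences count as leading.

\begin{definition}
A pair $(Z,c)$ is an \emph{anchor} if $Z$ is an $L$-zone and $c=o+\spl(P)$ for
some $P$ of scale $L$ with a leading occurrence at offset $o$ in $Z$.
\end{definition}

For the scales $L=1$ and $L=4$ we use the same definition, with $\spl(P)=0$ and
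with no string regarded as periodic. The next two lemmas are trivial for these
scales.

\subsection{Properties of the Anchors}

\begin{lemma}\label{lem:anchors}
The expected number of anchors is at most $256k_L$.
\end{lemma}

\begin{proof}
Fix a zone $Z$. We count its anchors by the type of the pattern $P$ that
produces them.

\textit{$P$ has a run but is not periodic.} The run $P[a,b]$ lies in a run $R$
of $Z$. By maximality, $P[a,b]$ is exactly the part of $R$ inside the occurrence
of $P$. If $a>1$, the two runs therefore start together. If $a=1$, then $b<|P|$
and they end together. So the anchor is one of the two ends of $R$, and this
type gives at most $2\cdot32$ anchors.

\textit{$P$ is periodic.} Let $R$ be the run containing the leading occurrence,
and let $p\le\tau$ be its shortest period. The first $p$ grams of $P$ include
every gram of $R$. Hence $\spl(P)<p$, and the anchor is an offset less than $2p$
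in $R$ at which the least gram $G$ of $R$ occurs. By Lemma~\ref{lem:runs} the
shortest period of $G$ is $p$, so occurrences of $G$ are at least $p$ apart.
This type also gives at most $2\cdot32$ anchors.

\textit{$P$ has no run.} The grams at offsets $0,\dots,\tau$ of $P$ are
distinct, because two equal ones would span a periodic fragment. Put
$e=\lceil\tau/2\rceil$. If $P$ produces the anchor $(Z,c)$, then for one of the
offset ranges $[c-e,c]$ and $[c,c+e]$, the zone $Z$ has $e+1$ distinct grams at
these offsets and the one at $c$ is the least. For a fixed range this has
probability at most $1/(e+1)<2/\tau$. Summing over both ranges and the at most
$32\tau$ values of $c$ gives at most $128$ anchors in expectation. \qed
\end{proof}

From now on we fix a ranking with at most $512k_L$ anchors. By Markov's
inequality, at least half of all rankings qualify.

\begin{lemma}\label{lem:split}
With $O(k_L)$ space we can compute in $O(L)$ time, for any pattern $P$ of scale
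$L$, a number $s\in[0,m]$ that equals $\spl(P)$ if $P$ occurs in $S$.
\end{lemma}

\begin{proof}
For each gram that starts at an anchor, store its rank in a dictionary keyed by
its fingerprint. Given $P$, compute its runs by Lemma~\ref{lem:runs}. This tells
us which rule applies and evaluates rule~1. For rule~2, look up the first
$\tau+1$ grams of $P$, and give rank $\infty$ to those not found.

If $P$ occurs in $S$, then so do its grams, and each lookup returns either the
true rank or $\infty$. Moreover, $P$ has a leading occurrence in some zone, so
the gram chosen by rule~2 starts at an anchor and is found. The first minimum is
therefore at offset $\spl(P)$. \qed
\end{proof}

\section{Long Patterns}\label{sec:long}

We now assemble the index. It meets the bounds of Theorems~\ref{thm:main}
and~\ref{thm:general} whenever $m\ge\lg^\epsilon z$ or $P$ occurs in $S$.

\begin{lemma}\label{lem:long}
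Over an integer alphabet of size $n^{O(1)}$, there is an index of
$O(z\lg(n/z))$ words with worst-case query time
$O(m+\lg^\epsilon z+\occ(\lg\lg n+\lg^\epsilon z))$.\footnote{This is
\cite[Theorem~2(3)]{CE}. As noted in~\cite{CEKNP}, the original proof gives the
additive term $\lg^\epsilon(z\lg(n/z))$. We obtain the stated term because each
of our grids has only $O(z)$ points.}
\end{lemma}

\subsection{Data Structure}

We keep the structures of Lemmas~\ref{lem:secondary} and~\ref{lem:zones} and a
predecessor structure on the borders. For each scale $L$ we add the following.

\begin{itemize}
\item The dictionary of Lemma~\ref{lem:split}, and for each zone its position in
      $S$ and the endpoints of its runs.
\item Two compacted tries with one leaf per anchor $(Z,c)$. The trie $T_1$ holds
      the reverse of $Z[1,c]$, and $T_2$ holds $Z[c+1,|Z|]$. Each string is
      followed by a new symbol unique to its anchor. Edge labels are not stored.
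      A node stores its string depth, its interval of leaf ranks, and a
      dictionary of its children keyed by the first symbols of their edges.
\item The structure of Lemma~\ref{lem:range} with one point per anchor, whose
      coordinates are the ranks of its leaves in $T_1$ and $T_2$.
\end{itemize}

A scale has $O(k_L)$ anchors and so takes $O(k_L)$ space. By
Lemma~\ref{lem:zones} the total is $O(z\lg(n/z))$.

\subsection{Searching}

We look up a string $X$ with $|X|\le L$ in a trie by blind search~\cite{FG}.
Start at the root, and while the string depth $d$ is less than $|X|$, move to
the child keyed by $X[d+1]$. Then extract the zone of one leaf below the node
reached, and check that the string of this leaf begins with $X$. If a child is
missing or the check fails, no string in the trie begins with $X$. Otherwise the
strings that do are exactly those below the node. This takes $O(L)$ time.

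A query for a pattern $P$ of scale $L$ has four steps.

\begin{enumerate}
\item Compute $s$ by Lemma~\ref{lem:split}. Look up the reverse of $P[1,s]$ in
      $T_1$ and $P[s+1,m]$ in $T_2$. If either lookup fails, stop.
\item Report the points in the product of the two leaf intervals. Each reported
      anchor $(Z,c)$ gives a \textit{candidate}, namely the offset $c-s$ in $Z$.
\item If $P$ is periodic with shortest period $p$, discard the candidates that
      are not leading. Replace each remaining one by its shifts by
      $0,p,2p,\dots$ for which the occurrence stays inside its run.
\item Keep the candidates that have offset less than $L$ and contain a border.
      Convert them to positions in $S$ and apply Lemma~\ref{lem:secondary}.
\end{enumerate}

\subsection{Correctness}

Whatever the value of $s$, steps~1 and~2 find exactly the anchors $(Z,c)$ such
that $P$ occurs at offset $c-s$ in $Z$. So nothing is reported if $P$ does not
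occur in $S$. If it does occur, then $s=\spl(P)$, and by the definition of
anchors the candidates include every leading occurrence in every $L$-zone. After
step~3 we therefore have every occurrence in every $L$-zone exactly once. A
primary occurrence has offset less than $L$ in exactly one $L$-zone, so step~4
passes each primary occurrence to Lemma~\ref{lem:secondary} exactly once.

\subsection{Complexity}

Step~1 takes $O(L)=O(m)$ time. An occurrence in $S$ lies in at most two
$L$-zones, so there are never more than $2\occ$ candidates. The grid has
$O(k_L)=O(z)$ points, so step~2 takes $O((1+\occ)\lg^\epsilon z)$ time. Step~3
takes $O(m+\occ)$ time, since a zone has at most $32$ runs. Step~4 takes
$O(\occ\lg\lg n)$ time. This proves Lemma~\ref{lem:long}.

\section{Short Patterns}

The only cost left to remove is that of the range query when $m<\lg^\epsilon z$
and $P$ does not occur.

For an alphabet of constant size $\sigma\ge2$, a table does this. For every
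string of length less than $\lg^\epsilon z$, store one bit saying whether it
occurs in $S$. As $\epsilon\le1/2$, the table has
$O(\sigma^{\sqrt{\lg z}})=O(z)$ bits. We look up a short pattern in $O(m)$ time
and use Lemma~\ref{lem:long} only if it occurs. \textbf{This completes the proof
of Theorem~\ref{thm:main}.}

For integer alphabets we test instead whether the rectangle of step~2 is empty,
using the fact that the tries for short patterns are shallow.

\begin{lemma}\label{lem:meet}
Let $T_1$ and $T_2$ be rooted trees with $O(K)$ nodes and height at most $h$,
where $K=O(n)$ and $1\le h=O(\sqrt{\lg n})$. Let the leaves of each tree be
labeled bijectively by $1,\dots,K$. With $O(K)$ words we can decide in $O(h)$
worst-case time whether some label appears below both of two given nodes
$u\in T_1$ and $v\in T_2$.
\end{lemma}

The tries of scale $L$ have height at most $2L+1$. We add the structure of
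Lemma~\ref{lem:meet} to each scale $L\le4\sqrt{\lg n}$, at a cost of $O(k_L)$
space. These scales cover all patterns with $m<\lg^\epsilon z$. After step~1 we
test the two nodes found, in $O(L)=O(m)$ time. If they share no anchor, the
rectangle is empty and we stop. Otherwise $\occ\ge1$, which pays for the range
query. Theorem~\ref{thm:general} follows.

It remains to prove Lemma~\ref{lem:meet}, which concerns a special case of the
tree cross-product problem~\cite{BGW}. We trace a common label down $T_1$ a few
bits at a time, in the spirit of ball inheritance~\cite{CLP}. As in the
treatment of semi-short patterns in~\cite{CE}, we use hash tables that omit
their keys, and we check the outcome at the end.

\subsection{Data Structure}

Any $N$ keys from a universe of size $n^{O(1)}$ have a minimal perfect hash
function that takes $O(N+\lg n)$ bits and is evaluated in $O(1)$ worst-case
time~\cite{HT}. Together with an array, it gives a \textit{table} of
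$O(Nb+\lg n)$ bits that returns a prescribed $b$-bit value for each key. On
other inputs the table returns an arbitrary value.

Identify each node with the set of labels below it. We first reduce the degrees
in $T_1$. Let $d=1+\lceil K^{1/h}\rceil$. Replace each internal node $u$ with
$k$ children by a heap-shaped $d$-ary tree of $k$ nodes rooted at $u$, and hang
the $r$th largest child $u'$ from the $r$th of these nodes in breadth-first
order. The edge from $u$ to $u'$ becomes a path of length at most $2+\log_dr$,
and $r\le|u|/|u'|$. These ratios telescope along a root-to-leaf path, so the new
height is at most $2h+\log_dK\le3h$. There are still $O(K)$ nodes, each has at
most $d+1$ children, and the old nodes keep their label sets.

If $u\in T_1$ and $v\in T_2$ intersect, call $\min(u\cap v)$ the
\textit{witness} of the pair $(u,v)$. The pair is \textit{tight} if $v$ is the
root or if $(u,\mathit{parent}(v))$ has a different witness. We store both
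trees, the leaf ranks and leaf intervals of $T_2$, and two tables.

\begin{itemize}
\item Table $A$ tells, for each intersecting pair, whether it is tight.
\item Table $B$ gives, for each tight pair $(u,v)$ with $u$ internal, the index
      of the child of $u$ that contains the witness.
\end{itemize}

\subsection{Searching}

Repeat the following until $u$ is a leaf. If $A$ says that $(u,v)$ is not tight,
move $v$ to its parent. Otherwise move $u$ to the child given by $B$. Answer no
if a requested node does not exist. When $u$ is a leaf, answer yes exactly if
its label lies below the original node $v$.

\subsection{Analysis}

There are at most $4h$ moves, since $u$ only descends and $v$ only ascends. If
the original nodes intersect, every move preserves the witness. All lookups are
then on stored keys, the search ends at the witness, and the answer is yes.
Conversely, the answer is yes only if we hold a label below both original nodes.

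A label belongs to at most $3h+1$ nodes of $T_1$ and at most $h+1$ nodes of
$T_2$. So there are $O(Kh^2)=O(K\lg n)$ intersecting pairs, and $A$ takes $O(K)$
words. For a fixed node $u$ and label $x\in u$, the nodes $v$ such that $(u,v)$
has witness $x$ form a path going up from the leaf $x$ of $T_2$. Only the top of
this path gives a tight pair. Hence there are at most $\sum_u|u|\le(3h+1)K$
tight pairs. Each needs $O(\lg d)=O(1+(\lg K)/h)$ bits, so $B$ takes
$O(K(h+\lg K)+\lg n)$ bits, which is again $O(K)$ words. This proves
Lemma~\ref{lem:meet}, and with it Theorem~\ref{thm:general}.

\end{document}
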